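\documentclass[a4paper]{article}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pb}{\{\cdot\,,\cdot\}}
\newcommand{\hd}{\hat\partial}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{Trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{Res}

\title{Non-local Poisson brackets on all double Bruhat cells\\ of the classical groups}
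\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a family of compatible Poisson brackets on every double Bruhat cell $G^{u,v}$ of $\GL_n$, $\SO_N$ and $\Sp_N$. The family is indexed by rational functions of one variable, is compatible with the standard Poisson--Lie bracket, descends to $G^{u,v}/H$, and makes the Toda flows multi-Hamiltonian. On Coxeter cells of $\GL_n$, one of its members is Vizarreta's non-local bracket. On these cells we compute all members in closed form from the characteristic polynomial, which expresses every Faybusovich--Gekhtman bracket in factorization parameters. Finally, on cells of full support, we show that our brackets realize all possible recursions between the Toda flows of the orthogonal and symplectic groups, and that the exceptional groups admit only the trivial recursion.
\end{abstract}

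\noindent\textbf{Key words:} double Bruhat cell; Coxeter--Toda lattice; compatible Poisson brackets; Weyl function; master symmetries

\noindent\textbf{2020 Mathematics Subject Classification:} 37J35; 37K10; 53D17

\section{Introduction}

A second Poisson bracket, compatible with the first, arranges the commuting flows of an integrable system into a recursion \cite{Ma}. The open Toda lattice and the relativistic Toda lattice are standard finite dimensional examples, and each carries a whole hierarchy of such brackets \cite{D1,OFZR,Su}.

Both lattices come from one construction on a complex reductive group $G$. Conjugation-invariant functions commute for the standard Poisson--Lie bracket, and their flows, the {\it Toda flows}, preserve each double Bruhat cell $G^{u,v}$. If $u$ and $v$ are Coxeter elements, the flows induced on the quotient $G^{u,v}/H$ by the maximal torus are the completely integrable {\it Coxeter--Toda lattices} \cite{HKKR}; see \cite{Lin} for a recent treatment in all Lie types. On general cells the flows are degenerately integrable \cite{Re}.

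For $\GL_n$, compatible brackets have been obtained from the {\it Moser map} \cite{Mo}, which sends a matrix to its Weyl function. Faybusovich and Gekhtman \cite{FG} defined a family of compatible brackets on rational functions, beginning with the Atiyah--Hitchin bracket \cite{AH}. They pulled it back to a class of lattices on which the Moser map is birational. Gekhtman, Shapiro and Vainshtein \cite{GSV} proved birationality for all Coxeter cells. Vizarreta \cite{Vi} then computed the pull-back of the Atiyah--Hitchin bracket in factorization parameters and obtained a non-local bracket compatible with the standard one. That paper leaves two questions open. The first is to compute the remaining brackets of the family. The second is whether the log-canonical bracket of Kogan and Zelevinsky \cite{KZ} on a general double Bruhat cell has a compatible companion of this kind.

The pull-back method does not extend to larger cells, which have more parameters than their Weyl functions. Related results concern particular systems: the Ablowitz--Ladik lattice \cite{GN}, the open Toda hierarchy in contour integral form \cite{Va}, and the non-relativistic Toda lattices of classical types \cite{D2,Ts}. The linear and cubic $R$-matrix brackets \cite{LP,OR} are defined on all matrices, but they need not be tangent to the cells. We know of no earlier construction that applies to all cells.

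We answer both questions as follows.
\begin{enumerate}
\item For $G=\GL_n$, $\SO_N$ or $\Sp_N$ and {\it every} pair $(u,v)$, we construct Poisson brackets $\pb_f$ on $G^{u,v}$, indexed by rational functions $f$. They are compatible with each other and with the standard bracket, and they come with Lenard relations and master symmetries (Theorem \ref{thm:main}). Up to sign, the bracket of \cite{Vi} is the case where $G=\GL_n$, $u$ and $v$ are Coxeter elements, and $f=1/z$.
\item On Coxeter cells of $\GL_n$ we give one closed formula for all $\pb_f$ (Theorem \ref{thm:closed}). It covers the $k$-th Faybusovich--Gekhtman bracket for every $k\in\Z$.
\item On cells of full support of a simple group of rank at least two, we study the recursions that a second bracket can induce on the Toda hierarchy. In the orthogonal and symplectic cases they are exactly those of the brackets $\pb_f$. In the exceptional cases they are trivial (Theorem \ref{thm:converse}).
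\end{enumerate}

The use of residues of the Weyl function as angle variables goes back to \cite{Mo}; see \cite{HKKR,Re} for Poisson--Lie groups. Weighting action-angle pairs by a function of the eigenvalues is the idea of \cite{FG}. Our observation is that these variables need not form a coordinate system. Their Hamiltonian vector fields are tangent to every cell on which the variables are defined, and we build the new brackets from these fields.

Section 2 fixes notation. Section 3 constructs the commuting vector fields and describes Coxeter cells by $2\times2$ matrices. Section 4 contains the main results and ends with some open problems. The proof of the closed formula is in Appendix \ref{app}.

\section{Preliminaries}

\subsection{Double Bruhat cells and factorization parameters}

Let $G$ be a connected complex reductive group with opposite Borel subgroups $B_\pm$, maximal torus $H=B_+\cap B_-$, Weyl group $W$ and simple roots $\alpha_1,\dots,\alpha_r$. Write $\g=\n_-\oplus\h\oplus\n_+$. A nondegenerate invariant symmetric form $(\cdot\,,\cdot)$ identifies $\h$ with $\h^*$. We normalize root vectors by $(e_\alpha,e_{-\alpha})=1$, so that $[e_\alpha,e_{-\alpha}]=\alpha$.

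For $u,v\in W$ put $G^{u,v}=B_+uB_+\cap B_-vB_-$. Choose reduced words $(i_a)$ for $u$ and $(j_a)$ for $v$. By \cite[Theorem 1.2]{FZ}, the formula
\begin{equation}\label{eq:fact}
X=Y_-hY_+,\qquad Y_-=\prod_{a}\exp\big(t_a^-e_{-\alpha_{i_a}}\big),\qquad Y_+=\prod_a\exp\big(t^+_ae_{\alpha_{j_a}}\big),
\end{equation}
identifies $H\times(\C^*)^{l(u)+l(v)}$ with a dense open subset of $G^{u,v}$. We call $h$ and the $t_a^\pm$ the {\it factorization parameters}. Setting some $t_a^\pm$ to zero gives points of the closure of $G^{u,v}$. In particular, this closure contains $H$.

The {\it support} of an element of $W$ is the set of indices in a reduced word for it. The support is {\it full} if it equals $[1,r]$, and the element is a {\it Coxeter element} if each index occurs exactly once. By a rational function on $G^{u,v}/H$ we mean a rational function on $G^{u,v}$ that is invariant under conjugation by $H$. Brackets are allowed to have poles, and identities are asserted at generic points.

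\subsection{The standard Poisson--Lie bracket}

Define gradients by $(\nabla^L\varphi,\eta)=\frac{d}{ds}\varphi(e^{s\eta}X)|_{s=0}$ and $(\nabla^R\varphi,\eta)=\frac{d}{ds}\varphi(Xe^{s\eta})|_{s=0}$. Let $R$ act as $\pm1$ on $\n_\pm$ and as $0$ on $\h$. The standard bracket is
\begin{equation}\label{eq:standard}
\{\varphi,\psi\}=\tfrac12(R\nabla^R\varphi,\nabla^R\psi)-\tfrac12(R\nabla^L\varphi,\nabla^L\psi).
\end{equation}
It is invariant under left and right multiplication by $H$. Each $G^{u,v}$ is a Poisson submanifold, on which the bracket is log-canonical in the factorization parameters \cite{HKKR,KZ}.

Suppose that $u,v$ are Coxeter elements. Let $c_i^\pm$ be the parameter of $e_{\pm\alpha_i}$ in \eqref{eq:fact}, and put $c_i=c_i^-c_i^+$. Then $h$ and the $c_i$ are coordinates on $G^{u,v}/H$. For characters $\gamma,\gamma'$ of $H$ they satisfy
\begin{equation}\label{eq:coxbr}
\{h^\gamma,h^{\gamma'}\}=0,\qquad\{h^\gamma,c_i\}=(\gamma,\alpha_i)h^\gamma c_i .
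\end{equation}
Hence this quotient is generically symplectic if $G$ is semisimple \cite{HKKR}.

\subsection{The Faybusovich--Gekhtman Poisson brackets}

Consider rational functions $q(z)/p(z)$, with $p$ monic of degree $n$ and $\deg q<n$. As local coordinates take the roots $\lambda_i$ of $p$ and the values $q_i=q(\lambda_i)$. The $k$-th Faybusovich--Gekhtman bracket is \cite[(3.10)]{FG}
\begin{equation}\label{eq:FG}
\{\lambda_i,\lambda_j\}^{(k)}=\{q_i,q_j\}^{(k)}=0,\qquad\{q_i,\lambda_j\}^{(k)}=\delta_{ij}\lambda_i^kq_i .
\end{equation}
We allow any $k\in\Z$; the case $k=0$ is the Atiyah--Hitchin bracket. Restricting to functions invariant under rescaling of $q$ gives a bracket on the space $\mathrm{Rat}'_n$ of rational functions with $q$ monic of degree $n-1$.

\section{Toda flows on the classical groups}

In this section $G$ is one of the following groups of $N\times N$ matrices:
\begin{itemize}
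\item $\GL_n$, with $N=n$ and $\kappa=1$;
\item $\SO_N$ with $N\geq3$, or $\Sp_N$, preserving an antidiagonal form, with $n=\lfloor N/2\rfloor$ and $\kappa=\frac12$.
\end{itemize}
The subgroups $B_\pm$ are triangular, and $(\xi,\eta)=\kappa\tr(\xi\eta)$. Let $\mu_a$ be the weight of the basis vector $\mathbf e_a$. Then $\mu_1,\dots,\mu_n$ are orthonormal. In the orthogonal and symplectic cases $\mu_{a'}=-\mu_a$, where $a'=N+1-a$. The Toda flows are the vector fields $\{\cdot\,,F_k\}$, where $F_k=\frac1k\tr X^k$ and $k\geq1$.

\subsection{Weyl functions}

Let $p(z)=\det(z-X)$, and let $q(z)$ be the characteristic polynomial of $X$ with its first row and column removed. If $X$ has simple spectrum, write $X=U\Lambda U^{-1}$ with $U\in G$ and $\Lambda=\diag(\lambda_1,\dots,\lambda_N)\in H$. The {\it Weyl function} of $X$ is
\[
\big((z-X)^{-1}\big)_{11}=\frac{q(z)}{p(z)}=\sum_{a=1}^N\frac{\rho_a}{z-\lambda_a},\qquad
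\rho_a=U_{1a}(U^{-1})_{a1}=\frac{q(\lambda_a)}{p'(\lambda_a)} .
\]
We call $X$ {\it nondegenerate} if its spectrum is simple and all $\rho_a\neq0$. The second condition says that $\mathbf e_1$ is cyclic for both $X$ and $X^T$. Near such a point, define for $i\in[1,n]$
\begin{equation}\label{eq:angles}
x_i=\log\lambda_i,\qquad
\theta_i=\begin{cases}
\log q(\lambda_i)-\frac1n\sum_{j}\log q(\lambda_j)&\text{if }G=\GL_n,\\[2pt]
\frac12\log(\rho_i/\rho_{i'})&\text{otherwise.}
\end{cases}
\end{equation}

\begin{prop}\label{prop:canonical}
We have $\{x_i,x_j\}=\{\theta_i,\theta_j\}=0$. Moreover $\{\theta_i,x_j\}=\delta_{ij}-\frac1n$ for $\GL_n$, and $\{\theta_i,x_j\}=\delta_{ij}$ for $\SO_N$ and $\Sp_N$.
\end{prop}

For $\GL_n$ this is the known bracket of Weyl functions; see \cite[Proposition 5.3]{GSV}. The following proof treats all types together.

\begin{proof}
The pair $(UH,\Lambda)$ parametrizes $G$ locally. For a function $\varphi$ put $A=\nabla^L\varphi-\nabla^R\varphi$ and $S=\nabla^L\varphi+\nabla^R\varphi$. Since $R$ is skew, \eqref{eq:standard} becomes
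\begin{equation}\label{eq:AS}
\{\varphi_1,\varphi_2\}=\tfrac14\big((S_1,RA_2)-(RA_1,S_2)\big).
\end{equation}
Note that $(A,\eta)$ is the derivative of $\varphi$ along $U\mapsto e^{s\eta}U$. For $\varphi=x_j$ we have $A=0$ and $S=2\Ad_U\mu_j$, so $\{x_i,x_j\}=0$.

If $\varphi$ depends only on $UH$, then $\nabla^R\varphi$ is orthogonal to $\Ad_U\h$. From $\nabla^L\varphi=\Ad_X\nabla^R\varphi$ we get $S=CA$. Here $C$ is the skew operator that vanishes on $\Ad_U\h$ and multiplies $\Ad_Ue_\alpha$ by $C_\alpha=(\Lambda^\alpha+1)/(\Lambda^\alpha-1)$.

Take $\varphi_k=\sum_ak_a\log\rho_a$, with constants $k_a$ such that $\sum_ak_a=0$. Then $A=A^-+A^+$, where
\[
(A^-,\eta)=\sum_ak_a\frac{(\eta U)_{1a}}{U_{1a}},\qquad
(A^+,\eta)=-\sum_ak_a\frac{(U^{-1}\eta)_{a1}}{(U^{-1})_{a1}} .
\]
The first expression vanishes for lower triangular $\eta$, and the second for upper triangular $\eta$. Thus $A^\pm\in\n_\pm$ and $RA=A^+-A^-$. Also $(A^\pm,\Ad_U\mu_j)=\mp\sum_ak_a(\mu_a,\mu_j)$. Substituting in \eqref{eq:AS}, with $A_1,A_2$ corresponding to $\varphi_k,\varphi_l$, we obtain
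\begin{equation}\label{eq:phix}
\{\varphi_k,x_j\}=\sum_ak_a(\mu_a,\mu_j),\qquad
\{\varphi_k,\varphi_l\}=\tfrac12\big((CA_1^+,A_2^+)-(CA_1^-,A_2^-)\big).
\end{equation}
Expanding in the vectors $\Ad_Ue_\alpha$ gives
\[
(CA_1^-,A_2^-)=\sum_{a,b}k_al_b\sum_\alpha C_\alpha\frac{(Ue_{-\alpha})_{1a}(Ue_\alpha)_{1b}}{U_{1a}U_{1b}} .
\]
A root $\alpha$ contributes only if $\mu_a-\alpha$ and $\mu_b+\alpha$ are weights of $\C^N$. Assume that
\begin{equation}\label{eq:assume}
\mu_a,\ \mu_b\ \text{ and }\ \mu_a+\mu_b\ \text{ are nonzero whenever }k_al_b\neq0 .
\end{equation}
Then $\mu_a+\mu_b$ is a sum of two weights in only one way, up to order. Hence $a\neq b$ and $\alpha=\mu_a-\mu_b$. The $(a,a)$ entry of $[e_\alpha,e_{-\alpha}]=\alpha$ gives $(e_\alpha)_{ab}(e_{-\alpha})_{ba}=1$. So the inner sum equals $C_{ab}=(\lambda_a+\lambda_b)/(\lambda_a-\lambda_b)$. In $(CA_1^+,A_2^+)$ the same argument selects $\alpha=\mu_b-\mu_a$ and gives $-C_{ab}$. Therefore
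\begin{equation}\label{eq:phiphi}
\{\varphi_k,\varphi_l\}=-\sum_{a\neq b}k_al_bC_{ab}.
\end{equation}

For $\SO_N$ and $\Sp_N$ we have $\theta_i=\varphi_k$ with $k_i=-k_{i'}=\frac12$ and all other $k_a$ zero. Condition \eqref{eq:assume} holds for the pair $\theta_i,\theta_j$ if $i\neq j$. The terms of \eqref{eq:phiphi} then cancel in pairs, because $C_{a'b'}=-C_{ab}$.

For $\GL_n$, condition \eqref{eq:assume} always holds, and $\theta_i=\varphi_k+\sum_ak_a\log p'(\lambda_a)$ with $k_a=\delta_{ia}-\frac1n$. By \eqref{eq:phix} and \eqref{eq:phiphi},
\[
\{\theta_i,\theta_j\}=\sum_{a\neq b}k_al_b\Big(-C_{ab}+\frac{\lambda_a}{\lambda_a-\lambda_b}-\frac{\lambda_b}{\lambda_b-\lambda_a}\Big)=0 .
\]
In both cases $\{\theta_i,x_j\}$ is read off from \eqref{eq:phix}.
\end{proof}

\subsection{Arbitrary double Bruhat cells}

Fix $u,v\in W$, and let $K$ be the intersection of their supports. Let $L\supset H$ be the Levi subgroup with simple roots $\alpha_i$, $i\in K$. Let $Q_\pm$ be the unipotent radicals of the parabolic subgroups $LB_\pm$. On the open set $Q_-LQ_+$, denote by $\ell$ the projection to $L$.

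The group $L$ is a product of classical groups $L_\nu$ of ranks $n_\nu$, with $\sum n_\nu=n$. All factors are general linear groups, except possibly one of the same kind as $G$; we count $\SO_2$ as $\GL_1$. Each factor acts by its defining representation on a coordinate subspace of $\C^N$. Its Borel subgroups are triangular there, and the form on $\g$ restricts to the form fixed above for $L_\nu$. So the standard bracket of $L$ is the product of the standard brackets of the $L_\nu$.

\begin{lem}\label{lem:levi}
\begin{enumerate}
\item[(i)] The map $\ell$ is Poisson.
\item[(ii)] For $X$ as in \eqref{eq:fact}, the matrices $X$ and $\ell(X)$ have the same characteristic polynomial.
\item[(iii)] For generic $X\in G^{u,v}$, every component of $\ell(X)$ is nondegenerate in its group $L_\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\varphi$ be a function on $L$. The function $\varphi\circ\ell$ is left $Q_-$-invariant and right $Q_+$-invariant. Hence its left gradient lies in $\mathfrak l\oplus\mathfrak q_-$ and its right gradient lies in $\mathfrak l\oplus\mathfrak q_+$. Since $\ell$ is $L$-equivariant on both sides, their $\mathfrak l$-components are the gradients of $\varphi$. The operator $R$ preserves $\mathfrak l$ and $\mathfrak q_\pm$, and $\mathfrak q_\pm$ is orthogonal to $\mathfrak l\oplus\mathfrak q_\pm$. So only the $\mathfrak l$-components contribute to \eqref{eq:standard}.

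(ii) The matrix $\ell(X)$ is obtained from \eqref{eq:fact} by deleting the factors whose indices are outside $K$. Choose a cocharacter $\gamma$ such that $\alpha_i(\gamma)$ is zero for $i\in K$, positive on the rest of the support of $v$, and negative on the rest of the support of $u$. Then $s^\gamma Xs^{-\gamma}\to\ell(X)$ as $s\to0$.

(iii) For each component we need simple spectrum, cyclicity of $\mathbf e_1$, and cyclicity of $\mathbf e_1$ for the transpose. Each condition is the nonvanishing of a regular function on $H\times\C^{l(u)+l(v)}$, so it suffices to satisfy them one at a time. For the first, take all $t_a^\pm=0$ and $h$ generic.

For the second, take $h=e^{s\xi}$. For each $i\in K$, set one parameter of $e_{-\alpha_i}$ equal to $s$, and set all remaining parameters to zero. Then $(\ell(X)-1)/s\to\xi+e$ as $s\to0$, where $e=\sum_{i\in K}e_{-\alpha_i}$. On a given component, $\xi+e$ is lower triangular, with distinct diagonal entries $\xi_a$ for generic $\xi$. The vector $\mathbf e_1$ is cyclic if every left eigenvector has nonzero first entry. Normalize the left eigenvector with eigenvalue $\xi_a$ to have $a$-th entry $1$. Its first entry is
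\[
\sum_{1=b_0<\dots<b_m=a}\ \prod_{j=0}^{m-1}\frac{e_{b_{j+1}b_j}}{\xi_a-\xi_{b_j}} .
\]
This sum has exactly one nonzero term, except for a component $\SO_{2k}$ with $a\geq k+2$. There it has two terms, which pass through $k$ and $k+1$ respectively. Their poles $\xi_a=\xi_k$ and $\xi_a=-\xi_k$ are different, so they do not cancel for generic $\xi$. The third condition is treated in the same way, using $Y_+$.
\end{proof}

Pull back the variables \eqref{eq:angles} of all factors $L_\nu$ by $\ell$, and number them consecutively as $x_i,\theta_i$, $i\in[1,n]$. By Lemma \ref{lem:levi}, they are defined near a generic point of $G^{u,v}$. Those of one factor satisfy Proposition \ref{prop:canonical}, and those of different factors commute. On the cell, the eigenvalues of $X$ are the $\lambda_i=e^{x_i}$ if $G=\GL_n$. Otherwise they are the $\lambda_i^{\pm1}$, together with $1$ for odd $N$. The $\lambda_i$ are independent, since the closure of the cell contains $H$.

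If $L_\nu$ is general linear, let $\mathcal E_\nu$ generate left multiplication by the scalar matrices $e^s$ of $L_\nu$. For the remaining factor put $\mathcal E_\nu=0$. For an index $i$ belonging to $L_\nu$, define
\begin{equation}\label{eq:TD}
T_i=\{\cdot\,,x_i\},\qquad D_i=\{\theta_i,\cdot\}+\frac1{n_\nu}\mathcal E_\nu .
\end{equation}

\begin{prop}\label{prop:fields}
The vector fields $T_i,D_i$ are tangent to $G^{u,v}$, preserve the standard bracket, and commute pairwise. They satisfy $T_ix_j=0$, $D_ix_j=\delta_{ij}$ and $D_i\theta_j=0$.
\end{prop}

\begin{proof}
Hamiltonian fields and left multiplications by $H$ preserve both the cell and the bracket. For a general linear factor, $\mathcal E_\nu x_j$ equals $1$ if $j$ belongs to $L_\nu$, and $0$ otherwise. Also $\mathcal E_\nu\theta_j=0$, because rescaling a matrix multiplies all $q(\lambda_j)$ by the same number. Together with Proposition \ref{prop:canonical}, this gives the stated values.

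If a field $Z$ preserves the bracket, then $[Z,\{\varphi,\cdot\}]=\{Z\varphi,\cdot\}$. Each of the fields $\{x_i,\cdot\}$, $\{\theta_i,\cdot\}$, $\mathcal E_\nu$ sends every $x_j$ and $\theta_j$ to a constant, and the $\mathcal E_\nu$ commute with each other. Hence all these fields commute.
\end{proof}

\subsection{Coxeter double Bruhat cells on $\GL_n$}

Let $u,v\in S_n$ be Coxeter elements, and write $h=\diag(d_1,\dots,d_n)$ in \eqref{eq:fact}. For $1<i<n$, put $\varepsilon_i^-=1$ if the factor with index $i$ precedes the factor with index $i-1$ in $Y_-$. Put $\varepsilon_i^+=1$ if it follows that factor in $Y_+$. In the other cases put $\varepsilon_i^\pm=0$. As in \cite{GSV,Vi}, let $\varepsilon_i=\varepsilon_i^-+\varepsilon_i^+$, $\varepsilon_1=2$ and $\varepsilon_n=0$.

Introduce variables $w_1,\dots,w_n$, determined up to a common factor by
\begin{equation}\label{eq:w}
c_i=d_i^{\,\varepsilon_i-1}\,w_{i+1}/w_i ,
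\end{equation}
and the matrices
\begin{equation}\label{eq:lax}
\LL_i(z)=\begin{pmatrix}z-d_i&-d_i^{\,\varepsilon_i}/w_i\\ zw_i&\beta_i\end{pmatrix},\qquad
\beta_i=\begin{cases}-1&\text{if }\varepsilon_i=0,\\0&\text{if }\varepsilon_i=1,\\zd_i&\text{if }\varepsilon_i=2.\end{cases}
\end{equation}
Then $\det\LL_i=z^{\varepsilon_i}d_i$. These matrices are classical counterparts of the three local Lax matrices of \cite[Section 11]{FT}; see also \cite{GT}. We prove the relation with $X$ in the normalization that we need.

\begin{lem}\label{lem:transfer}
The first column of $\LL_1(z)\cdots\LL_n(z)$ is $(p(z),s(z))^T$, where $p(z)=\det(z-X)$ and
\[
s(z)\equiv w_1d_1^{-\varepsilon_1}z^{1+\varepsilon_1}q(z)\pmod{p(z)}.
\]
\end{lem}

\begin{proof}
Let $X_i$ be the product of the submatrices of $Y_-$, $h$ and $Y_+$ with rows and columns in $[i,n]$. Put
\[
p_i=\det(z-X_i),\qquad\sigma_i^{(k)}=z\,p_i\big((X_i/d_i)^k(z-X_i)^{-1}\big)_{11},\qquad s_i=\sigma_i^{(\varepsilon_i)} .
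\]
The first column and the first row of $X_{i+1}/d_{i+1}$ are those of its lower and upper triangular factors. Hence
\[
X_i=\begin{pmatrix}0&0\\0&X_{i+1}\end{pmatrix}+d_i\begin{pmatrix}1\\ \xi\end{pmatrix}\begin{pmatrix}1&\eta\end{pmatrix},\qquad
\xi=c_i^-\Big(\frac{X_{i+1}}{d_{i+1}}\Big)^{\varepsilon_{i+1}^-}\mathbf e_1,\quad
\eta=c_i^+\mathbf e_1^T\Big(\frac{X_{i+1}}{d_{i+1}}\Big)^{\varepsilon_{i+1}^+}.
\]
For $i=n-1$ the exponents are irrelevant, as $X_n/d_n=1$. Apply the formula for the determinant of a rank one perturbation to $z-X_i$ and to its lower right block. This gives
\[
p_i=(z-d_i)p_{i+1}-c_id_is_{i+1},\qquad\sigma_i^{(0)}=zp_{i+1}-c_id_is_{i+1}.
\]
Since $(X_i)_{11}=d_i$, we have $d_i\sigma_i^{(k+1)}=z(\sigma_i^{(k)}-p_i)$ for $k=0,1$. Therefore
\[
\sigma_i^{(1)}=zp_{i+1},\qquad\sigma_i^{(2)}=zp_{i+1}+zc_is_{i+1}.
\]
By \eqref{eq:w}, these relations say that $(p_i,w_is_i)^T=\LL_i\,(p_{i+1},w_{i+1}s_{i+1})^T$. For $i=n$, the vector $(p_n,w_ns_n)^T=(z-d_n,zw_n)^T$ is the first column of $\LL_n$. Finally, $\sigma_1^{(0)}=zq$ and $\sigma_1^{(k)}\equiv(z/d_1)^k\sigma_1^{(0)}$ modulo $p$.
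\end{proof}

\section{Main results}

\subsection{A family of non-local Poisson brackets}

Let $G$ be as in Section 3. Call $f\in\C(z)$ {\it admissible} if $G=\GL_n$, or if $f(1/z)=f(z)$. For admissible $f$, define on $G^{u,v}$
\begin{equation}\label{eq:def}
\{\varphi,\psi\}_f=\sum_{i=1}^nf(\lambda_i)\big(T_i\varphi\,D_i\psi-D_i\varphi\,T_i\psi\big).
\end{equation}
Put $y(z)=z$ for $\GL_n$, and $y(z)=z+z^{-1}$ otherwise. Let $I_k=\frac1k\sum_{i=1}^ny(\lambda_i)^k$ for $k\neq0$, and let $I_0=\sum_{i=1}^n\log y(\lambda_i)$. Each $F_k$ is a linear combination of $1,I_1,\dots,I_k$.

\begin{thm}\label{thm:main}
Let $G$ be $\GL_n$, $\SO_N$ or $\Sp_N$, and let $u,v\in W$ be arbitrary.
\begin{enumerate}
\item[(i)] For admissible $f$, formula \eqref{eq:def} defines a rational bracket on $G^{u,v}$ that descends to $G^{u,v}/H$.
\item[(ii)] Every linear combination of the standard bracket and the brackets $\pb_f$ is a Poisson bracket.
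\item[(iii)] Conjugation-invariant functions commute for every $\pb_f$, and
\[
\{\cdot\,,I_k\}_{y^m}=\{\cdot\,,I_{k+m}\}\qquad(k,m\in\Z).
\]
Thus every Toda flow is Hamiltonian for every $\pb_{y^m}$. On either space, the linear map $f\mapsto\pb_f$ is injective unless all Toda flows vanish there.
\item[(iv)] Let $g\in\C(z)$, with $g(1/z)=-g(z)$ if $G\neq\GL_n$. Then $Z_g=\sum_ig(\lambda_i)D_i$ is a rational vector field, and
\[
\mathfrak L_{Z_g}\pb=-\pb_{zg'},\qquad\mathfrak L_{Z_g}\pb_f=\pb_{z(gf'-fg')},\qquad[Z_g,Z_{\tilde g}]=Z_{z(g\tilde g'-\tilde gg')} .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) The fields $T_i,D_i$ are rational in $X$ and the eigenvalues. Renumbering the eigenvalues within a factor $L_\nu$ permutes the summands of \eqref{eq:def}. In an orthogonal or symplectic factor, one may also replace $\lambda_i$ by $\lambda_i^{-1}$. This changes the signs of both $T_i$ and $D_i$ and leaves $f(\lambda_i)$ unchanged. So \eqref{eq:def} does not depend on these choices and is rational. Conjugation by $H$ preserves the standard bracket, the functions $x_i,\theta_i$ and the fields $\mathcal E_\nu$. Hence it preserves $\pb_f$.

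(ii) Let $\pi$ and $\pi_f$ be the bivectors of $\pb$ and $\pb_f$. By Proposition \ref{prop:fields}, the $2n$ fields $T_i$ and $f(\lambda_i)D_i$ commute pairwise. Hence $\pi_f=\sum_iT_i\wedge f(\lambda_i)D_i$ has vanishing Schouten square. We may also write $\pi_f=\sum_if(\lambda_i)T_i\wedge D_i$. The field $f(\lambda_i)T_i$ is locally Hamiltonian, with Hamiltonian $\int f(\lambda_i)\,dx_i$, and $D_i$ preserves $\pi$. The Leibniz rule for the Schouten bracket gives $[\pi,\pi_f]=0$. So $c\pi+\pi_f$ is Poisson for all $c\in\C$. Since $\pi_f$ is linear in $f$, this proves (ii).

(iii) Proposition \ref{prop:fields} gives
\begin{equation}\label{eq:lenard}
\{\cdot\,,x_j\}_f=f(\lambda_j)\{\cdot\,,x_j\}.
\end{equation}
All the assertions follow from this and from $dI_k=\sum_iy(\lambda_i)^{k-1}dy(\lambda_i)$.

(iv) Rationality is proved as in (i). Since $D_i$ preserves $\pi$,
\[
Z_g\{\varphi,\psi\}-\{Z_g\varphi,\psi\}-\{\varphi,Z_g\psi\}
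=-\sum_i\big(D_i\varphi\,\{g(\lambda_i),\psi\}+D_i\psi\,\{\varphi,g(\lambda_i)\}\big)=-\{\varphi,\psi\}_{zg'} .
\]
The other two identities follow from $[Z_g,T_i]=0$ and $[Z_g,f(\lambda_i)D_i]=\lambda_i(gf'-fg')(\lambda_i)D_i$.
\end{proof}

The eigenvalues can be eliminated from \eqref{eq:def}. For a function $P(z)$ holomorphic near the roots of $p$, set
\begin{equation}\label{eq:res}
\langle P\rangle_f=\sum_{p(\lambda)=0}\ \res_{z=\lambda}\frac{f(z)P(z)}{z\,p(z)}\,dz .
\end{equation}
Let $\mathcal R=\prod_aq(\lambda_a)$ be the resultant of $p$ and $q$. For $\GL_n$, let $\mathcal E$ generate $X\mapsto e^sX$. Define
\[
\mathcal D(z)=\begin{cases}\{\log q(z),\cdot\}+\frac1n\big(\mathcal E-\{\log\mathcal R,\cdot\}\big)&\text{if }G=\GL_n,\\[2pt]
\{\log q(z),\cdot\}&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:residue}
Let $u,v$ have full support, and let $f$ be an admissible Laurent polynomial. Then
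\begin{equation}\label{eq:resformula}
\{\varphi,\psi\}_f=\kappa\,\big\langle\{p(z),\varphi\}\,\mathcal D(z)\psi-\{p(z),\psi\}\,\mathcal D(z)\varphi\big\rangle_f .
\end{equation}
Thus the brackets on all these cells are restrictions of one bracket on $G$, which is regular where $\mathcal R\neq0$.
\end{prop}

\begin{proof}
Here $L=G$. Write $T_a=\{\cdot\,,\log\lambda_a\}$ for all $a\in[1,N]$. Differentiating $p(\lambda_a)=0$ gives $\{p(z),\varphi\}|_{z=\lambda_a}=\lambda_ap'(\lambda_a)T_a\varphi$. So the right side of \eqref{eq:resformula} is the bivector $\kappa\sum_af(\lambda_a)T_a\wedge\mathcal D(\lambda_a)$. The field $\{\log q(z),\cdot\}|_{z=\lambda_a}$ differs from $\{\log q(\lambda_a),\cdot\}$ by a multiple of $T_a$. For $\GL_n$, this shows that $\mathcal D(\lambda_i)\equiv D_i$ modulo $T_i$, as required.

In the other cases $T_{a'}=-T_a$, so the eigenvalue $1$ does not contribute. From $p(z)=(-z)^Np(1/z)$ we get $q(\lambda_i)/q(\lambda_i^{-1})=\pm\lambda_i^{N-2}e^{2\theta_i}$. Hence $\mathcal D(\lambda_i)-\mathcal D(\lambda_i^{-1})\equiv2D_i$ modulo $T_i$, which proves the formula.

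Where $\mathcal R\neq0$, the sum of residues is an integral over a contour that separates the roots of $p$ from those of $zq$. It is therefore holomorphic there.
\end{proof}

The polynomials $p,q$ are read off from \eqref{eq:fact}, and $\pb$ is log-canonical. So \eqref{eq:resformula} is an explicit formula in the factorization parameters.

\begin{rem}
For $\GL_n$, positive parameters in \eqref{eq:fact} give an oscillatory matrix when $u,v$ have full support. Such a matrix has simple spectrum, and its left and right eigenvectors have nonzero first entries \cite{GK}. Hence \eqref{eq:resformula} has no poles on the positive part of the cell.
\end{rem}

\begin{cor}\label{cor:moser}
\begin{enumerate}
\item[(i)] Let $G=\GL_n$, and let $u,v$ have full support. For all $k\in\Z$, the Moser map $X\mapsto q/p$ is a Poisson map from $(G^{u,v}/H,\pb_{z^{k-1}})$ to $(\mathrm{Rat}'_n,\pb^{(k)})$. If $u,v$ are Coxeter elements, then $-\pb_{1/z}$ is the non-local bracket of \cite{Vi}.
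\item[(ii)] Let $G=\SO_N$ or $\Sp_N$, and let $u,v$ be Coxeter elements. On $G^{u,v}/H$ the standard bracket is $\pb_1$. The recursion operator of the pair $\pb_1$, $\pb_{z+1/z}$ has the $n$ independent eigenvalues $\lambda_i+\lambda_i^{-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{prop:fields} and \eqref{eq:lenard},
\begin{equation}\label{eq:xtheta}
\{x_i,x_j\}_f=\{\theta_i,\theta_j\}_f=0,\qquad\{\theta_i,x_j\}_f=f(\lambda_j)\{\theta_i,x_j\}.
\end{equation}
In (i), these are the relations \eqref{eq:FG} on $\mathrm{Rat}'_n$. For Coxeter elements the Moser map is birational \cite[Theorem 4.1]{GSV}, and it takes the negative of the non-local bracket to $\pb^{(0)}$ \cite[Section 4.1]{Vi}. In (ii) the quotient has dimension $2n$, so $x_i,\theta_i$ are Darboux coordinates by Proposition \ref{prop:canonical}. The claim follows from \eqref{eq:xtheta}.
\end{proof}

\subsection{Closed formulas for Coxeter--Toda lattices}

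We use the notation of Section 3.3. In the variables $w,d$, put
\[
\partial_i=d_i\frac{\partial}{\partial d_i},\qquad\hd_i=w_i\frac{\partial}{\partial w_i},\qquad
p^{(i)}(z)=\big(\LL_1(z)\cdots\LL_{i-1}(z)\,\LL_i(0)\,\LL_{i+1}(z)\cdots\LL_n(z)\big)_{11}.
\]

\begin{thm}\label{thm:closed}
Let $u,v\in S_n$ be Coxeter elements, and let $f\in\C(z)$. The relations
\begin{equation}\label{eq:closed1}
\{\log w_i,\log d_i\}_f=-\langle p^{(i)}\rangle_f
\end{equation}
and, for $i<j$,
\begin{equation}\label{eq:closed2}
\begin{aligned}
\{\log d_i,\log d_j\}_f&=\langle\hd_i\hd_jp\rangle_f,&
\{\log d_i,\log w_j\}_f&=-\langle\hd_i\partial_jp\rangle_f,\\
\{\log w_i,\log w_j\}_f&=\langle(\partial_i-1)\partial_jp\rangle_f,&
\{\log w_i,\log d_j\}_f&=-\langle(\partial_i-1)\hd_jp\rangle_f
\end{aligned}
\end{equation}
define a Poisson bracket in the variables $w,d$. Its restriction to functions of the $d_i$ and the monomials $c_i=d_i^{\,\varepsilon_i-1}w_{i+1}/w_i$ is the bracket \eqref{eq:def} on $G^{u,v}/H$.
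\end{thm}

The proof is in Appendix \ref{app}.

\begin{cor}\label{cor:FGexplicit}
The pull-back of $\pb^{(k)}$ to a Coxeter--Toda phase space of $\GL_n$ is given by \eqref{eq:closed1}--\eqref{eq:closed2}, with
\[
\langle P\rangle_{z^{k-1}}=\begin{cases}
\text{the coefficient of $z^{1-k}$ in the expansion of $P/p$ at $\infty$}&\text{if }k\geq2,\\
\text{the coefficient of $z^{1-k}$ in the expansion of $-P/p$ at $0$}&\text{if }k\leq1.
\end{cases}
\]
The brackets between the functions $\log c_i,\log d_j$ lie in $\Z[c,d]$ if $k\geq1$, and in $\Z[c,d^{\pm1}]$ if $k\leq0$.
\end{cor}

\begin{proof}
All the polynomials $P$ in Theorem \ref{thm:closed} have degree less than $n$. So the first claim follows from Corollary \ref{cor:moser} and the residue theorem. The recursion in the proof of Lemma \ref{lem:transfer} shows that $p,p^{(i)}\in\Z[z,c,d]$, and the operators $\partial_i,\hd_i$ multiply monomials by integers. Since $p$ is monic and $p(0)=\prod_i(-d_i)$, the second claim follows for $k\neq1$. For $k=1$ the brackets are the constants given by $\{\log w_i,\log d_j\}_1=\delta_{ij}$; see \eqref{eq:omega1}.
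\end{proof}

\begin{exa}
Let $k=0$. For $i\leq j$, put $J_{ij}=c_i\cdots c_{j-1}/d_j$ if $\varepsilon_{i+1}=\dots=\varepsilon_{j-1}=0$, and $J_{ij}=0$ otherwise. Multiplying the matrices \eqref{eq:lax} gives $p(z)/p(0)=1-z\sum_{a\leq b}J_{ab}+O(z^2)$. For $i<j$ we obtain
\[
\{\log d_i,\log d_j\}_{1/z}=\hd_i\hd_j\sum_{a\leq b}J_{ab}=-J_{ij}.
\]
Up to the sign in Corollary \ref{cor:moser}, this is the first relation of the bracket of \cite{Vi}.
\end{exa}

\begin{exa}
Let $k=2$. For $i\leq j$, put $S_{ij}=d_ic_i\cdots c_{j-1}$ if $\varepsilon_{i+1}=\dots=\varepsilon_{j-1}=2$, and $S_{ij}=0$ otherwise. Now $\langle P\rangle_z$ is the coefficient of $z^{n-1}$ in $P$. This coefficient is $-\sum_{a\leq b}S_{ab}$ for $p$, and $-\sum_{b\geq i}S_{ib}$ for $p^{(i)}$. We obtain the cubic bracket of every Coxeter--Toda lattice:
\begin{align*}
\{\log d_i,\log c_i\}_z&=d_i(1+c_i),\\
\{\log c_i,\log d_{i+1}\}_z&=d_{i+1},\\
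\{\log c_i,\log c_{i+1}\}_z&=\varepsilon_{i+1}d_{i+1}(1+c_{i+1}),\\
\{\log d_i,\log d_j\}_z&=S_{ij}&&(j>i),\\
\{\log d_i,\log c_j\}_z&=S_{i,j+1}+(\varepsilon_j-1)S_{ij}&&(j>i),\\
\{\log c_i,\log d_j\}_z&=\varepsilon_{i+1}S_{i+1,j}&&(j>i+1),\\
\{\log c_i,\log c_j\}_z&=\varepsilon_{i+1}\big(S_{i+1,j+1}+(\varepsilon_j-1)S_{i+1,j}\big)&&(j>i+1).
\end{align*}
\end{exa}

\subsection{Recursions on simple groups}

Any two brackets that are log-canonical in the same coordinates are compatible. The second question of \cite{Vi} is therefore of interest only if the new bracket is tied to the Toda flows. Under this requirement, Theorem \ref{thm:main} has a converse. The obstruction is a condition in the action variables, in the spirit of \cite{Fe}.

\begin{thm}\label{thm:converse}
Let $G$ be simple of rank $r\geq2$, let $V$ be a nontrivial finite dimensional representation, and put $F_k=\frac1k\tr_VX^k$. Let $u,v$ have full support, and let $\pb'$ be a rational bracket on $M=G^{u,v}$ or $M=G^{u,v}/H$. Suppose that
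\[
\{\cdot\,,F_k\}=\{\cdot\,,\Phi_k\}'\qquad\text{for all }k\geq1,
\]
where each $\Phi_k$ is a possibly multivalued conjugation-invariant function whose differential is rational on $H/W$.
\begin{enumerate}
\item[(i)] If $G$ is exceptional, or if $G=\SL_{r+1}$ and $V=\C^{r+1}$, then there is a constant $c$ such that $\{\cdot\,,\Phi\}'=c\{\cdot\,,\Phi\}$ for all conjugation-invariant $\Phi$.
\item[(ii)] If $G=\SO_N$ or $\Sp_N$ and $V=\C^N$, then there is an admissible $f\neq0$ such that $\{\cdot\,,\Phi\}'=\{\cdot\,,\Phi\}_f$ for all conjugation-invariant $\Phi$. Conversely, every $\pb_f$ with $f\neq0$ satisfies the hypothesis.
\end{enumerate}
\end{thm}

\begin{proof}
For a $1$-form $\omega$ on $H/W$, let $\{\cdot\,,\omega\}$ denote the contraction of its pull-back with the bivector, and similarly for $\pb'$. We first show that $\omega\mapsto\{\cdot\,,\omega\}$ is injective at a generic point of $M$.

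Take $r$ algebraically independent regular conjugation-invariant functions. Consider their Hamiltonian fields on $G$, together with $r$ generators of conjugation by $H$. These $2r$ fields are independent at a generic point of a Coxeter cell. Indeed, $H$ acts there with finite stabilizers, the quotient is symplectic by \eqref{eq:coxbr}, and the functions remain independent because the closure of the cell contains $H$. The closure of $G^{u,v}$ contains a Coxeter cell, and independence is an open condition. This proves injectivity for both choices of $M$.

Regard a weight $\mu$ as the invariant $1$-form $d\log t^\mu$ on $H$. Then $dF_k=\sum_{\mu\neq0}m_\mu t^{k\mu}\mu$, where $m_\mu>0$ are the weight multiplicities of $V$. The weights span $\h^*$, so by the Vandermonde determinant the $dF_k$ span the cotangent space at a generic point. Choose $r$ of them that form a basis, and define a rational operator $\mathcal N$ by $\mathcal N\,dF_k=d\Phi_k$ for these indices. Then
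\begin{equation}\label{eq:N}
\{\cdot\,,\mathcal N\omega\}'=\{\cdot\,,\omega\}\qquad\text{for all }\omega .
\end{equation}
Hence $\mathcal N$ is invertible, and $\omega\mapsto\{\cdot\,,\omega\}'$ is injective as well. It follows that $\mathcal N\,dF_k=d\Phi_k$ for all $k$.

Lift $\mathcal N$ to a $W$-invariant operator on $1$-forms on $H$. The forms $\mathcal N\,dF_k$ are closed, so
\[
\sum_{\mu\neq0}m_\mu t^{k\mu}\big(k\,\mu\wedge\mathcal N\mu+d(\mathcal N\mu)\big)=0\qquad(k\geq1).
\]
For generic $t$, the sequences $(t^{k\mu})_{k\geq1}$ and $(kt^{k\mu})_{k\geq1}$ are linearly independent. Therefore
\begin{equation}\label{eq:eigen}
\mu\wedge\mathcal N\mu=0,\qquad d(\mathcal N\mu)=0\qquad\text{for every weight }\mu\text{ of }V.
\end{equation}

(i) Consider the algebra of all operators on $\h^*$ for which each nonzero weight of $V$ is an eigenvector. It is simultaneously diagonalizable, and each joint eigenspace contains a nonzero weight. The group $W$ permutes these eigenspaces, and it does so transitively because $\h^*$ is irreducible.

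Suppose that there is more than one eigenspace. Then some reflection $s$ moves one of them to another. The operator $s-1$ has rank one and is injective on that eigenspace, so all the eigenspaces are lines. Thus the weights lie on $r$ independent real lines permuted by $W$. This is false for $\SL_{r+1}$ acting on $\C^{r+1}$. It also implies $|W|\leq2^rr!$, which fails for every exceptional type:
\[
\begin{array}{c|ccccc}
&G_2&F_4&E_6&E_7&E_8\\\hline
|W|&12&1152&51840&2903040&696729600\\
2^rr!&8&384&46080&645120&10321920
\end{array}
\]
So $\mathcal N$ is multiplication by a function $g$. By \eqref{eq:eigen}, $dg\wedge\mu=0$ for two independent weights $\mu$, and hence $g$ is constant. Now apply \eqref{eq:N}.

(ii) By \eqref{eq:eigen}, $\mathcal N\,dx_i=g_i\,dx_i$, where $g_i$ is a nonzero rational function of $\lambda_i$ alone. Invariance under $W$ gives $g_i=g(\lambda_i)$ with $g(1/z)=g(z)$. Comparing \eqref{eq:N} with \eqref{eq:lenard} proves the claim with $f=1/g$. For the converse, take $d\Phi_k=\sum_if(\lambda_i)^{-1}(\lambda_i^k-\lambda_i^{-k})\,dx_i$.
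\end{proof}

\subsection{Discussion and Problems}

\begin{enumerate}
\item {\em Poles and rank.} The brackets $\pb_f$ are rational and have rank at most $2n$. One may add to them any multiple of $\pb-\pb_1$ without changing the Lenard relations. We do not know whether every cell carries a regular bracket with the same recursion.
\item {\em Closed formulas in other types.} Theorem \ref{thm:closed} is proved only for $\GL_n$. For orthogonal and symplectic Coxeter cells we have formula \eqref{eq:resformula}, and a version without the denominator $q$ would be useful.
\item {\em A single flow.} Theorem \ref{thm:converse} concerns the whole hierarchy $F_1,F_2,\dots$. It does not decide whether one Coxeter--Toda flow of an exceptional group can be bi-Hamiltonian by itself.
\end{enumerate}

\appendix

\section{Proof of Theorem \ref{thm:closed}}\label{app}

We work on the torus with coordinates $w_i,d_i$, near a point where the roots of $p$ are simple and are not poles of $f$. Let $\mathcal T=\LL_1\cdots\LL_n$, with first column $(p,s)^T$. The roots of $p$ are nonzero, so $\mathcal T$ is invertible at each of them, and $s\neq0$ there. Put
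\[
\vartheta_i=\log\big(w_1d_1^{-\varepsilon_1}q(\lambda_i)\big),\qquad\omega_f=\sum_{i=1}^nf(\lambda_i)\,d\vartheta_i\wedge dx_i .
\]
By Lemma \ref{lem:transfer}, $\vartheta_i=\log s(\lambda_i)-(1+\varepsilon_1)x_i$. For a vector field $\delta$, we have $\delta x_i=-\delta p/(zp')$ at $z=\lambda_i$. Terms proportional to $dx_i$ drop out of $d\vartheta_i\wedge dx_i$, so
\begin{equation}\label{eq:omegaB}
\omega_f(\delta,\delta')=\langle B(\delta,\delta')\rangle_f,\qquad B(\delta,\delta')=\frac{\delta p\,\delta's-\delta'p\,\delta s}{s}.
\end{equation}
Only the values of $B$ at the roots of $p$ matter. We compute them in the first two steps.

\medskip
\noindent{\bf Step 1: different factors.} Let $\mathcal T$ be any product of invertible $2\times2$ matrices. Let $\delta,\delta'$ be derivations that act on one factor each, with the factor of $\delta$ to the left of the factor of $\delta'$. Put $\xi=(\delta\mathcal T)\mathcal T^{-1}$ and $\xi'=(\delta'\mathcal T)\mathcal T^{-1}$. Then $\delta\delta'\mathcal T=\xi\xi'\mathcal T$. Where $p=0$, the first column of $\mathcal T$ is $(0,s)^T$. At such a point
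\[
\delta p=s\xi_{12},\quad\delta s=s\xi_{22},\quad\delta'p=s\xi'_{12},\quad\delta's=s\xi'_{22},\quad
\delta\delta'p=s(\xi_{11}\xi'_{12}+\xi_{12}\xi'_{22}).
\]
Since $\xi_{11}+\xi_{22}=\delta\log\det\mathcal T$, this gives
\begin{equation}\label{eq:key}
B(\delta,\delta')=\delta\delta'p-(\delta\log\det\mathcal T)\,\delta'p\qquad\text{where }p=0 .
\end{equation}
In our case $\partial_i\log\det\mathcal T=1$ and $\hd_i\log\det\mathcal T=0$. Hence, for $i<j$ and $\delta'\in\{\partial_j,\hd_j\}$,
\begin{equation}\label{eq:Bij}
B(\partial_i,\delta')=(\partial_i-1)\delta'p,\qquad B(\hd_i,\delta')=\hd_i\delta'p\qquad\text{where }p=0 .
\end{equation}

\noindent{\bf Step 2: the same factor.} Let $\Pi=\diag(0,1)$, so that $\hd_i\LL_i=\Pi\LL_i-\LL_i\Pi$. Insert auxiliary factors $\diag(1,a_-)$ just before $\LL_i$ and $\diag(1,a_+)$ just after it. Let $\delta_\pm=a_\pm\partial/\partial a_\pm$. At $a_\pm=1$ we have $\hd_i\mathcal T=(\delta_--\delta_+)\mathcal T$. Formula \eqref{eq:key} gives, where $p=0$,
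\[
B(\partial_i,\hd_i)=-B(\delta_-,\partial_i)-B(\partial_i,\delta_+)=(1-\delta_-)\partial_ip+(1-\partial_i)\delta_+p .
\]
The right side is the $(1,1)$ entry of $\mathcal T$ with $\LL_i$ replaced by
\[
(1-\Pi)\,\partial_i\LL_i+(\LL_i-\partial_i\LL_i)\,\Pi=
\begin{pmatrix}-d_i&-d_i^{\,\varepsilon_i}/w_i\\0&\beta_i-\partial_i\beta_i\end{pmatrix}=\LL_i(0).
\]
Therefore
\begin{equation}\label{eq:Bii}
B(\partial_i,\hd_i)=p^{(i)}\qquad\text{where }p=0 .
\end{equation}

\noindent{\bf Step 3: the case $f=1$.} If $\deg P<n$, then $\langle P\rangle_1=-P(0)/p(0)$. The matrices $\LL_i(0)$ are upper triangular, so $p(0)=p^{(i)}(0)=\prod_j(-d_j)$. The polynomials in \eqref{eq:Bij} therefore vanish at $z=0$. From \eqref{eq:omegaB}, \eqref{eq:Bij} and \eqref{eq:Bii} we get
\begin{equation}\label{eq:omega1}
\sum_id\vartheta_i\wedge dx_i=\sum_id\log w_i\wedge d\log d_i .
\end{equation}
In particular, $x_i,\vartheta_i$ are local coordinates.

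\medskip
\noindent{\bf Step 4: the brackets.} Define a bracket in these coordinates by
\[
\{x_i,x_j\}_f=\{\vartheta_i,\vartheta_j\}_f=0,\qquad\{\vartheta_i,x_j\}_f=\delta_{ij}f(\lambda_i).
\]
It is a product of two dimensional brackets, so it is Poisson. The functions of $c,d$ are those invariant under a common rescaling of the $w_i$, which shifts all the $\vartheta_i$ equally. Locally they are thus the functions of $x_i$ and $\theta_i=\vartheta_i-\frac1n\sum_j\vartheta_j$. By \eqref{eq:xtheta}, the bracket just defined agrees with \eqref{eq:def} on them.

In the coordinates $x_i,\vartheta_i$ one reads off
\[
\{\varphi,\psi\}_f=\omega_f\big(\{\varphi,\cdot\}_1,\{\psi,\cdot\}_1\big).
\]
By \eqref{eq:omega1}, $\{\log w_i,\cdot\}_1=\partial_i$ and $\{\log d_i,\cdot\}_1=-\hd_i$. Substituting these fields and using \eqref{eq:omegaB}, \eqref{eq:Bij} and \eqref{eq:Bii}, we obtain \eqref{eq:closed1} and \eqref{eq:closed2}. \qed

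\end{document}
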